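\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\qri}{qri}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Maximal monotone operators with empty domain interior; characterizations and reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characterization of maximal monotonicity by demiclosedness, convex values, and the normal cone is extended to domains without relative interior points. The relative interior can be replaced by the quasi-relative interior for all monotone operators if and only if the Banach space is reflexive. In an arbitrary Banach space the replacement is valid for cyclically monotone operators, and for all monotone operators under a weak compactness condition on the domain.
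\end{abstract}

\section{Introduction}

A maximal monotone operator $T$ has convex values, is demiclosed, and satisfies $T=T+N_{D(T)}$. In finite dimensions L\"ohne \cite{Lo} proved that these properties, together with the near convexity of $D(T)$, characterize maximality (see also \cite{CO}). Voisei \cite[Theorem 25]{V11} obtained the same characterization in every Banach space, with variants based on representability and on hemicontinuity, provided that
\begin{equation}
\emptyset\neq\ri C\subset D(T)\subset C\quad\text{for some closed convex set }C.\label{near}
\end{equation}
The later structure theory of Borwein and Yao \cite{BY} also requires interior points.

Assumption (\ref{near}) excludes the positive cone of $L^{p}(0,1)$, $p<\infty$, its order intervals, and all infinite-dimensional compact convex sets. The results known to us for such domains ask more of the operator. Verona and Verona \cite{VV90} characterize maximality on convex sets under a local boundedness assumption, called local efficiency. Nguyen and Khanh \cite{NK} decompose the values of a maximal monotone operator whose minimal-norm selection is locally bounded. A representable $T$ with a closed convex domain and $T=T+N_{D(T)}$ is maximal by \cite[Theorem 3.4, Proposition 5.7]{V08}.

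The first aim of this paper is to remove the interiority from (\ref{near}) without any local boundedness or representability assumption. Theorem \ref{main} allows $D(T)$ to be a closed convex set $C$, or any set between $C$ and its quasi-relative interior, when the latter is non-empty (as it is for every separable $C$). The theorem applies to all monotone operators in reflexive spaces and to all cyclically monotone operators in Banach spaces. It also applies whenever $\ri(C+W)\neq\emptyset$ for some weakly compact convex $W$. The case $W=\{0\}$ gives the demiclosedness and representability parts of \cite[Theorem 25]{V11}; the hemicontinuity part does not extend (Remark \ref{remH}).

The second aim is to determine the spaces in which the extension holds for all monotone operators. These are exactly the reflexive ones: every non-reflexive space contains a counterexample with a bounded closed convex domain (Theorem \ref{refl}). For an individual set $C$ in a non-reflexive space we obtain a necessary condition and sufficient conditions, but not a complete classification.

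Section 2 fixes the terminology. Section 3 establishes a solvability property that takes the place of local boundedness. Section 4 contains the main characterization, a version for $G_{\delta}$ domains, and a Hilbert space version with no assumption on the domain. Section 5 treats non-reflexive spaces.

\section{Preliminaries}

Throughout, $X$ is a real Banach space with dual $X^{*}$ and closed unit ball $B_{X}$. We write $\conv A$ and $\lin A$ for the convex and linear hulls of a set $A$, $\cl A=\overline{A}$ for its norm closure, and $\ri A$ for its interior relative to its closed affine hull. The indicator and support functions of $A$ are $I_{A}$ and $\sigma_{A}$, with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. For $A\subset X$, $\widehat{A}$ is the $w^{*}$-closure of $A$ in $X^{**}$.

The \emph{normal cone} to $A$ at $x\in A$ is $N_{A}(x):=\{n^{*}\in X^{*}\mid\sigma_{A-x}(n^{*})\le0\}$. For $C$ closed convex and $x\in C$, the \emph{tangent cone} $T_{C}(x):=\cl\,\mathbb{R}_{+}(C-x)$ is the polar of $N_{C}(x)$. The set $C$ is \emph{boundedly weakly compact} if all the sets $C\cap rB_{X}$ are weakly compact. The \emph{quasi-relative interior} of $C$ is
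\[
\qri C:=\{x\in C\mid N_{C}(x)=(C-C)^{\perp}\}.
\]
It is non-empty when $C$ is non-empty and separable, it is dense in $C$ when non-empty, and it equals $\ri C$ when $\ri C\neq\emptyset$ (see \cite{BL}).

Operators $T:X\rightrightarrows X^{*}$ are identified with their graphs, and $D(T)$ is the domain of $T$. The classes of non-empty monotone and of maximal monotone operators are $\mathcal{M}(X)$ and $\mathscr{M}(X)$. A pair $(x,x^{*})$ is \emph{monotonically related} (m.r.) to $T$ if $\la x-a,x^{*}-a^{*}\ra\ge0$ for all $(a,a^{*})\in T$. As in \cite{V11}, we consider the conditions
\begin{description}
\item[(C)] $T=T+N_{D(T)}$;
\item[(D)] $T$ has convex values and is \emph{demiclosed}, that is, $T$ contains the strong$\times$weak-star limits of its bounded nets;
\item[(R)] $T$ is \emph{representable}, that is, $T=\{(x,x^{*})\mid h(x,x^{*})=\la x,x^{*}\ra\}$ for some convex strong$\times$weak-star lower semicontinuous (lsc) $h\ge\la\cdot,\cdot\ra$.
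\end{description}
Every $T\in\mathscr{M}(X)$ satisfies (C) and (R), and (R) implies (D) (see \cite[Section 2]{V11}). Under (D), the values of $T$ are $w^{*}$-closed by the Krein--\v{S}mulian theorem, and the sets
\[
D_{k}(T):=\{x\in X\mid Tx\cap kB_{X^{*}}\neq\emptyset\},\quad k\ge1,
\]
are closed and cover $D(T)$.

For $C$ non-empty closed convex, $M$ is called \emph{$C$-maximal} if it is maximal among the monotone subsets of $C\times X^{*}$. Such an $M$ satisfies (D) and $M=M+N_{C}$. By Zorn's lemma, every monotone subset of $C\times X^{*}$ has a $C$-maximal extension.

We call $D\subset X$ \emph{essentially closed} if $C:=\overline{D}$ is convex and there is $q\in C$ such that
\begin{equation}
\forall x\in C\setminus D\ \ \exists n^{*}\in N_{C}(x):\quad\la x-q,n^{*}\ra>0.\label{ess}
\end{equation}

\begin{lemma}\label{sets}
Let $C\subset X$ be non-empty closed convex.

\emph{(i)} $C$ is essentially closed, and so is every $D$ with $\emptyset\neq\qri C\subset D\subset C$. In particular, every domain as in (\ref{near}) is essentially closed.

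\emph{(ii)} If $q\in C$ and (\ref{ess}) holds then $\frac{1}{2}(q+C)\subset D$; in particular $q\in D$.
\end{lemma}

\begin{proof}
(i) The first claim is trivial. Let $q\in\qri C$. Every $x\in C\setminus D$ has a normal $n^{*}\notin(C-C)^{\perp}=N_{C}(q)$, and so $\la q,n^{*}\ra<\sigma_{C}(n^{*})=\la x,n^{*}\ra$.

(ii) A functional that attains its supremum over $C$ at $\frac{1}{2}(q+c)$, $c\in C$, also attains it at $q$.
\end{proof}

\section{A solvability property}

Without interior points, $x+tv$ may lie outside the domain for every $t>0$ even though $v$ is a tangent direction. The next property supplies substitutes for these points, together with bounded values. We say that a $C$-maximal $M$ has property (P) if the following holds.
\begin{description}
\item[(P)] For all $(x,x^{*})\in M$ and $v\in\cl\lin(C-C)$ there is $\Gamma>0$ such that, for all $R\ge1$ and $0<t\le1$, some $(z,z^{*})\in M$ satisfies
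\[
\|z^{*}-x^{*}\|\le\Gamma R,\qquad\la x+tv-z,z^{*}-x^{*}\ra\ge R\|x+tv-z\|.
\]
\end{description}

\begin{lemma}\label{Pmax}
A $C$-maximal operator $M$ with property \emph{(P)} is maximal monotone.
\end{lemma}

\begin{proof}
Let $(x_{0},x_{0}^{*})$ be m.r.\ to $M$ and fix $(x,x^{*})\in M$. Since $x^{*}+(C-C)^{\perp}\subset Mx$, we have $v:=x_{0}-x\in\cl\lin(C-C)$. Property (P), with $t=1$ and $R=1+\|x_{0}^{*}-x^{*}\|$, gives
\[
R\|x_{0}-z\|\le\la x_{0}-z,z^{*}-x^{*}\ra\le\la x_{0}-z,x_{0}^{*}-x^{*}\ra\le(R-1)\|x_{0}-z\|.
\]
Hence $x_{0}=z\in C$, and so $(x_{0},x_{0}^{*})\in M$.
\end{proof}

The next proof adapts the minimax approach to the Debrunner--Flor extension theorem (see \cite{DF,Si}).

\begin{proposition}\label{Pweak}
A $C$-maximal operator $M$ has property \emph{(P)} in each of the following cases:

\emph{(a)} $\ri(C+W)\neq\emptyset$ for some weakly compact convex $W\subset X$, and $\frac{1}{2}(q+C)\subset D(M)$ for some $q\in C$;

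\emph{(b)} $C$ is boundedly weakly compact.
\end{proposition}

\begin{proof}
After a translation, $(x,x^{*})=(0,0)$. Fix $v\in\cl\lin C$. We first find a closed subspace $X_{0}\supset C$, a bounded closed absolutely convex $U\subset X_{0}$ containing $v$, a bounded set $A$, and $K,\delta>0$ such that
\begin{equation}
A\subset D_{K}(M),\qquad\delta B_{X_{0}}\subset A+U.\label{AU}
\end{equation}
In case (b) take $X_{0}=X$, $A=\{0\}$, $U=(1+\|v\|)B_{X}$.

In case (a) we may assume $0\in W$. Put $X_{0}:=\cl\lin(C+W)$. Some ball $x_{0}+rB_{X_{0}}$ lies in $A_{0}+W$, where $A_{0}\subset C$ is bounded closed convex. By Baire's theorem, some $D_{K}(M)$ contains a non-empty relatively open part of $\frac{1}{2}(q+A_{0})$. It therefore contains a homothetic copy $A=a_{0}+\lambda A_{0}$, $\lambda>0$. Then (\ref{AU}) holds with $\delta=\lambda r$ and $U$ the closed absolutely convex hull of $\{v\}\cup(\lambda W-a_{0}-\lambda x_{0})$. This $U$ is weakly compact.

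Restricting functionals to $X_{0}$, and extending them back with the same norm, does not affect monotone relations in $C\times X^{*}$. So we may assume $X_{0}=X$. Fix $\rho$ with $A\cup U\subset\rho B_{X}$. Let $R>0$, $0<t\le1$, $p:=tv$, and
\[
Y:=\{y^{*}\in X^{*}\mid\sigma_{U}(y^{*})\le R,\ \|y^{*}\|\le\max\{R/\rho,(2R+3K\rho)/\delta\}\}.
\]
Let $\mathcal{E}$ be the convex hull of the triples
\begin{equation}
(m,\ m^{*}+n^{*},\ \la m,m^{*}\ra+\sigma_{C}(n^{*})),\qquad(m,m^{*})\in M,\ \sigma_{C}(n^{*})<\infty.\label{triples}
\end{equation}
Since $M$ is monotone and $D(M)\subset C$, every $(b,b^{*},\beta)\in\mathcal{E}$ satisfies $\beta\ge\la b,b^{*}\ra$ and $\beta\ge\la a,b^{*}\ra+\la b-a,a^{*}\ra$ for all $(a,a^{*})\in M$. In particular,
\begin{equation}
\beta\ge0,\qquad\sigma_{A}(b^{*})\le\beta+K(\|b\|+\rho).\label{beta}
\end{equation}

We claim that for each $(b,b^{*},\beta)\in\mathcal{E}$ there are $\tau\in[0,t]$, $u\in\tau\widehat{U}$, and $y^{*}\in Y$ with
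\begin{equation}
R\tau+\la b-p,y^{*}\ra+\la p-u,b^{*}\ra-\beta\le0.\label{mm}
\end{equation}
Put $\omega:=\la p,b^{*}\ra-\beta$ and $\sigma:=\sigma_{U}(b^{*})$. Then $\omega\le t\sigma$ and $\omega\le\la p-b,b^{*}\ra$. The minimum of $R\tau-\la u,b^{*}\ra$ is $-t(\sigma-R)^{+}$, so we need $y^{*}\in Y$ with
\begin{equation}
\la p-b,y^{*}\ra\ge\omega-t(\sigma-R)^{+}.\label{need}
\end{equation}
If $\omega\le0$, take $y^{*}=0$. The right side of (\ref{need}) is at most $R$, so if $\|p-b\|\ge\rho$, a suitable $y^{*}$ of norm $R/\rho$ works. In the remaining case $\|b\|\le2\rho$ and $0\le\beta<\sigma$, and (\ref{AU}), (\ref{beta}) give $\delta\|b^{*}\|\le2\sigma+3K\rho$. With $\theta:=\min\{1,R/\sigma\}$ we get $y^{*}:=\theta b^{*}\in Y$ and
\[
\la p-b,y^{*}\ra\ge\theta\omega\ge\omega-(1-\theta)t\sigma=\omega-t(\sigma-R)^{+}.
\]
This proves the claim.

The admissible $(\tau,u,y^{*})$ form a $w^{*}$-compact convex subset of $\mathbb{R}\times X^{**}\times X^{*}$. The left side of (\ref{mm}) is affine and continuous on this set, and it is affine on $\mathcal{E}$. By the minimax theorem, one $(\tau,u,y^{*})$ satisfies (\ref{mm}) on all of $\mathcal{E}$.

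Put $z:=p-u$. Scaling $n^{*}$ in (\ref{triples}) shows that $\la z,n^{*}\ra\le\sigma_{C}(n^{*})$ for all $n^{*}$, that is, $z\in\widehat{C}$. In case (a), $\widehat{U}=U$. In case (b), $\widehat{C}=C$ by the Krein--\v{S}mulian theorem. In both cases $z\in C$ and $u\in\tau U$. For $n^{*}=0$, (\ref{mm}) reads
\[
\la z-m,y^{*}-m^{*}\ra\ge R\tau-\la u,y^{*}\ra\ge0,\quad\forall(m,m^{*})\in M.
\]
Therefore $(z,y^{*})\in M$. The choice $(m,m^{*})=(z,y^{*})$ now yields $\la p-z,y^{*}\ra\ge R\tau\ge(R/\rho)\|p-z\|$. Replacing $R$ by $\rho R$, we obtain (P) with $\Gamma=\max\{1,\rho(2+3K)/\delta\}$.
\end{proof}

\begin{proposition}\label{Psub}
If $f$ is proper convex lsc and its domain lies in the closed convex set $C$, then $\partial f$ is $C$-maximal and has property \emph{(P)}.
\end{proposition}

\begin{proof}
We have $\partial f\in\mathscr{M}(X)$ by \cite{R70a}. Let $x^{*}\in\partial f(x)$ and $p:=x+tv$. The function $f-x^{*}+(R+1)\|\cdot-p\|$ is bounded below. Ekeland's principle and the sum rule provide $(z,z^{*})\in\partial f$ with $z^{*}-x^{*}\in(R+1)\,\partial\|\cdot\|(p-z)+B_{X^{*}}$. This gives (P) with $\Gamma=3$.
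\end{proof}

\section{Characterizations without interior points}

For $C$ closed convex and $q\in C$ consider the sets
\[
Z_{k}(q):=\{x\in C\mid\la x-q,n^{*}\ra\ge1\text{ for some }n^{*}\in N_{C}(x)\cap kB_{X^{*}}\},\quad k\ge1.
\]
They are closed because $N_{C}$ is demiclosed; compare the study of support points in \cite{Ph}. We shall apply Baire's theorem to the closure of the set where $T$ differs from a maximal extension.

\begin{lemma}\label{key}
Let $T\in\mathcal{M}(X)$ satisfy \emph{(C)} and \emph{(D)}, let $C:=\overline{D(T)}$ be convex, and let $M\supset T$ be $C$-maximal with property \emph{(P)}. Put $E:=\{x\in X\mid Tx\neq Mx\}$. Then $D_{k}(T)\cap\overline{E}$ and $Z_{k}(q)\cap\overline{E}$ are nowhere dense in $\overline{E}$, for all $k\ge1$ and $q\in D(T)$.
\end{lemma}

\begin{proof}
It suffices to show that each $x\in E$ is the limit of a sequence in $E$ that has only finitely many terms in $D_{k}(T)\cup Z_{k}(q)$. Fix $x^{*}\in Mx\setminus Tx$. By monotonicity, $\sigma_{Mx}$ is finite on $\mathbb{R}_{+}(D(T)-x)$, which is dense in $T_{C}(x)$.

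There is $v_{0}\in T_{C}(x)$ with $\sigma_{Tx}(v_{0})<\la v_{0},x^{*}\ra$. Indeed, if $Tx=\emptyset$ take $v_{0}=0$. Otherwise separate $x^{*}$ from $Tx$; the separating vector belongs to $T_{C}(x)$ by (C). For small $\varepsilon>0$, the vector $v:=v_{0}+\varepsilon(q-x)\in T_{C}(x)$ satisfies
\begin{equation}
\sigma_{Tx}(v)<\la v,x^{*}\ra,\qquad\la v,n^{*}\ra\le-\varepsilon\la x-q,n^{*}\ra,\quad\forall n^{*}\in N_{C}(x).\label{sep}
\end{equation}

Fix $R\ge1$, let $(z_{t},z_{t}^{*})$ be given by (P), and put $e_{t}:=v-(z_{t}-x)/t$. Monotonicity gives $\la v-e_{t},z_{t}^{*}-x^{*}\ra\ge0$, so
\begin{equation}
R\|e_{t}\|\le\la e_{t},z_{t}^{*}-x^{*}\ra\le\la v,z_{t}^{*}-x^{*}\ra\le\Gamma R\|v\|.\label{et}
\end{equation}
Thus $z_{t}\to x$ as $t\downarrow0$, and each $w^{*}$-cluster point $y^{*}$ of $(z_{t}^{*})$ lies in $Mx$ and has $\la v,y^{*}\ra\ge\la v,x^{*}\ra$. By (\ref{sep}), $y^{*}\notin Tx$. Since $T$ is demiclosed, for all small $t$ we have $(z_{t},z_{t}^{*})\notin T$, and hence $z_{t}\in E$. Moreover, (\ref{et}) gives
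\[
\limsup_{t\downarrow0}\|e_{t}\|\le\Gamma\|v-v'\|+R^{-1}\sigma_{Mx-x^{*}}(v'),\quad\forall v'\in\mathbb{R}_{+}(D(T)-x).
\]
As $\Gamma$ does not depend on $R$, the right side can be made arbitrarily small by choosing first $v'$ and then $R$. Consequently there are
\[
x_{j}\in E,\quad t_{j}\downarrow0\quad\text{with}\quad(x_{j}-x)/t_{j}\to v.
\]

Assume that, along a subsequence, there are $a_{j}^{*}\in Tx_{j}\cap kB_{X^{*}}$. A $w^{*}$-cluster point $a^{*}$ belongs to $Tx$. From $\la x_{j}-x,a_{j}^{*}-x^{*}\ra\ge0$ we get $\la v,a^{*}\ra\ge\la v,x^{*}\ra$, contrary to (\ref{sep}).

Assume that, along a subsequence, there are $n_{j}^{*}\in N_{C}(x_{j})\cap kB_{X^{*}}$ with $\la x_{j}-q,n_{j}^{*}\ra\ge1$. A $w^{*}$-cluster point $n^{*}$ belongs to $N_{C}(x)$ and has $\la x-q,n^{*}\ra\ge1$. From $\la x_{j}-x,n_{j}^{*}\ra\ge0$ we get $\la v,n^{*}\ra\ge0$, again contrary to (\ref{sep}).
\end{proof}

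We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a Banach space, let $T\in\mathcal{M}(X)$ have an essentially closed domain, and let $C:=\overline{D(T)}$. Assume one of the following:

\emph{(a)} $\ri(C+W)\neq\emptyset$ for some weakly compact convex $W\subset X$;

\emph{(b)} $C$ is boundedly weakly compact;

\emph{(c)} $T$ is cyclically monotone.

\noindent Then $T\in\mathscr{M}(X)$ iff \emph{(C)} and \emph{(D)} hold iff \emph{(C)} and \emph{(R)} hold.
\end{theorem}

\begin{proof}
Only the sufficiency of (C) and (D) needs a proof. Let $q$ be as in (\ref{ess}). In cases (a) and (b), let $M$ be any $C$-maximal extension of $T$. In case (c), $T\subset\partial f$ for some proper convex lsc $f$ (see \cite{R70a}), and we take $M:=\partial(f+I_{C})\supset T$. By Lemma \ref{sets} (ii) and Propositions \ref{Pweak}, \ref{Psub}, $M$ has property (P). By Lemma \ref{Pmax}, $M\in\mathscr{M}(X)$.

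According to (\ref{ess}), the sets $D_{k}(T)$ and $Z_{k}(q)$, $k\ge1$, cover $C$. Lemma \ref{key} then shows that the complete metric space $\overline{E}\subset C$ is meager in itself. Hence $E=\emptyset$ and $T=M$.
\end{proof}

\begin{corollary}\label{qri}
Let $T\in\mathcal{M}(X)$ and let $C$ be closed convex with $D(T)=C$ or $\emptyset\neq\qri C\subset D(T)\subset C$. If $X$ is reflexive or $T$ is cyclically monotone, then $T\in\mathscr{M}(X)$ iff $T$ is demiclosed, has convex values, and $T=T+N_{C}$.
\end{corollary}

In a reflexive space the domain may also omit points of $\qri C$, under a topological restriction.

\begin{theorem}\label{Gdelta}
Let $X$ be reflexive and let $T\in\mathcal{M}(X)$ be such that $D(T)$ is a $G_{\delta}$ set with convex closure. Then $T\in\mathscr{M}(X)$ iff \emph{(C)} and \emph{(D)} hold.
\end{theorem}

\begin{proof}
Assume (C) and (D). A $\overline{D(T)}$-maximal extension $M$ of $T$ has property (P) and is maximal monotone. With $E$ as in Lemma \ref{key}, the set $D(T)\cap\overline{E}$ is a meager $G_{\delta}$ subset of $\overline{E}$. We show that it is dense in $\overline{E}$, which forces $E=\emptyset$.

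Renorm $X$ so that $X$ and $X^{*}$ are locally uniformly convex (see \cite[Chapter VII]{DGZ}). The duality map $J$ is then single-valued and continuous, and $\la u_{j}-u,Ju_{j}-Ju\ra\to0$ implies $u_{j}\to u$. Let $(x,x^{*})\in M\setminus T$ and $\varepsilon>0$. Take $(y,y^{*})\in T$ with $\|y-x\|<\varepsilon$, and put $(p_{s},p_{s}^{*}):=(1-s)(x,x^{*})+s(y,y^{*})$, $0\le s\le1$. For $k>0$ the operator $M(p_{s}+\cdot)+kJ$ is onto \cite{R70b}, so there is $u_{s}$ with
\[
\gamma(s):=(p_{s}+u_{s},\ p_{s}^{*}-kJu_{s})\in M.
\]
Averaging the monotonicity inequalities between $\gamma(s)$ and the points $(x,x^{*})$, $(y,y^{*})$ gives $k\|u_{s}\|^{2}\le s(1-s)\la x-y,x^{*}-y^{*}\ra$. Hence $\gamma(0)\notin T$, $\gamma(1)\in T$, and $\sup_{s}\|u_{s}\|<\varepsilon$ for large $k$.

The inequality between $\gamma(s)$ and $\gamma(r)$ gives $0\le\la u_{s}-u_{r},Ju_{s}-Ju_{r}\ra=O(|s-r|)$, so $\gamma$ is continuous. For the least $s$ with $\gamma(s)\in T$, the point $p_{s}+u_{s}$ lies in $D(T)\cap\overline{E}$, within $2\varepsilon$ of $x$.
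\end{proof}

\begin{remark}\label{remD}\rm
The assumptions on the domain cannot be relaxed to convexity. The operator $-d^{2}/dt^{2}$ with domain $H_{0}^{2}(0,1)\subset L^{2}(0,1)$ is monotone, satisfies (C) and (D), and is not maximal.

Nor is it enough that $D(T)$ contain a dense relatively open part of its compact convex closure. Let
\[
C:=\{x\in\ell^{2}\mid|x_{n}|\le2^{-n},\ \forall n\ge1\},\qquad f(x):=\sup_{n}n(|x_{n}|-4^{-n}).
\]
On $C$ the function $f$ is continuous and non-negative. For $x\in C$ let $Tx$ consist of all vectors $n^{*}+\sum_{n}\lambda_{n}n\sgn(x_{n})e_{n}\in\ell^{2}$, where $n^{*}\in N_{C}(x)$ and $\lambda$ is a probability vector supported by the indices that attain $f(x)$. Then $T\subset\partial(f+I_{C})$, $T$ has convex values, and (C) holds. Such a vector has squared norm at least $\sum_{n}n^{2}\lambda_{n}^{2}$. Along a bounded net the weights are therefore relatively compact in $\ell^{1}$, and it follows that $T$ is demiclosed. The domain contains the dense open part $\{f>0\}$ of $C$. However, $(0,0)$ is m.r.\ to $T$ and $0\notin D(T)$.
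\end{remark}

\begin{remark}\label{remH}\rm
The remaining alternative in \cite[Theorem 25]{V11} asks for $w^{*}$-closed convex values and
\begin{equation}
\inf_{h>0}\ \inf_{x^{*}\in T(x+hv)}\la v,x^{*}\ra\le\sigma_{Tx}(v)\label{hemi}
\end{equation}
for $x\in C$, $v\in\ri T_{C}(x)$. For the cube $C$ of Remark \ref{remD} this is not necessary: $N_{C}$ violates it at $x=0$, $v=(1/n)_{n}$. If (\ref{hemi}) is imposed only for $v\in C-x$, it is not sufficient, even together with (C).

To see this, define $Tx$ for $x\neq0$ as above, but from $f(x):=\max_{n}n|x_{n}|$, and let
\[
T0:=\Big\{y\in\ell^{2}\ \Big|\ \sum_{n}|y_{n}|/n\le1,\ \sum_{n}n^{-2/3}y_{n}\le0\Big\}.
\]
For $x\neq0$, (\ref{hemi}) holds because $T(x+hv)\cap Tx\neq\emptyset$ for small $h$. For $0<\varepsilon<1$ and large $m$ we have $\pm(1-\varepsilon)ne_{n}-\varepsilon me_{m}\in T0$. Hence $\sigma_{T0}=f$ on $C$, which gives (\ref{hemi}) at $0$. But $T\subset\partial(f+I_{C})$ and $e_{1}\in\partial(f+I_{C})(0)\setminus T0$.
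\end{remark}

In a Hilbert space one scalar inequality replaces all assumptions on the domain. It involves the slope
\[
s_{T}(x):=\inf\{\lambda\ge0\mid\la x-a,a^{*}\ra\le\lambda\|x-a\|,\ \forall(a,a^{*})\in T\},
\]
which comes from the theory of regular operators \cite{VV98}. For linear relations, compare the halo criterion of \cite{BWY}.

\begin{theorem}\label{Hilbert}
Let $X$ be a Hilbert space and $T\in\mathcal{M}(X)$. Then $T\in\mathscr{M}(X)$ iff \emph{(C)} and \emph{(D)} hold and $\dist(0,Tx)\le s_{T}(x)$ for every $x\in X$.
\end{theorem}

\begin{proof}
If $T$ is maximal and $s_{T}(x)<\infty$, the Yosida approximants of $T$ at $x$ have norm at most $s_{T}(x)$, and they cluster weakly at a point of $Tx$.

Conversely, let $M\in\mathscr{M}(X)$ extend $T$. Since $s_{T}(x)\le\dist(0,Mx)$, the set $Tx$ contains the least-norm element of $Mx$ for every $x\in D(M)$. Assume that $Tx\neq Mx$ and take $v$ with $\sigma:=\sigma_{Tx}(v)<\sigma_{Mx}(v)$.

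For $\lambda>0$ let $y_{\lambda}$ be the projection of $\lambda v$ onto $Mx$. Put $z_{t}:=(I+tM)^{-1}(x+t\lambda v)$. Then $z_{t}^{*}:=\lambda v-(z_{t}-x)/t\in Mz_{t}$ converges strongly to $y_{\lambda}$ as $t\downarrow0$, by \cite[Proposition 2.6]{Br} applied to $M-\lambda v$. The least-norm element $a_{t}$ of $Mz_{t}$ lies in $Tz_{t}$ and satisfies $\|a_{t}\|^{2}\le\la z_{t}^{*},a_{t}\ra$ and $\la z_{t}-x,a_{t}-y_{\lambda}\ra\ge0$. A weak cluster point $a\in Tx$ therefore has $\la y_{\lambda},a\ra\ge0$ and $\la\lambda v-y_{\lambda},a-y_{\lambda}\ra\ge0$. Hence
\begin{equation}
\lambda(\la v,y_{\lambda}\ra-\sigma)\le\|y_{\lambda}\|^{2}.\label{ode}
\end{equation}
The function $\Phi(\lambda):=\max_{y\in Mx}\{\lambda(\la v,y\ra-\sigma)-\frac{1}{2}\|y\|^{2}\}$ is positive for large $\lambda$, and $\Phi'(\lambda)=\la v,y_{\lambda}\ra-\sigma$. Inequality (\ref{ode}) says that $\lambda\Phi'\ge2\Phi$. Thus $\Phi/\lambda^{2}$ is non-decreasing and $\liminf_{\lambda\to\infty}\la v,y_{\lambda}/\lambda\ra>0$. The vectors $y_{\lambda}/\lambda$ remain bounded as $\lambda\to\infty$, and by monotonicity their weak cluster points lie in $N_{D(T)}(x)$. Now (C) gives $\sigma=+\infty$, a contradiction.
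\end{proof}

\section{The non-reflexive context}

The counterexamples are assembled from the maps in the next lemma. The triangular kernel behind it goes back to Gossez \cite{Go} and was used on $c_{0}$ in \cite{BS}. Infinitely many triangular blocks also appear in Yang's disproof of the sum conjecture \cite{Ya} (see also \cite{Bo}). Here we need nonlinear blocks that are bounded and defined on a whole prescribed convex set.

\begin{lemma}\label{block}
Let $C\subset X$ be convex, let $h:X\to\mathbb{R}$ be convex and $L$-Lipschitz, and let $\kappa>0$. Let $(g_{j})_{j\ge1}\subset GB_{X^{*}}$, where $G\ge L>0$, tend to $0$ pointwise on $C$. There is a monotone map $S:C\to GB_{X^{*}}$ with the following properties.

\emph{(i)} If $\sup_{j}g_{j}(a)\le h(a)$ then $\|Sa\|\le L$.

\emph{(ii)} $\la c-a,Sa\ra\le L\|c-a\|+\sup_{j}g_{j}(c)+2\kappa$, for all $a,c\in C$.

\emph{(iii)} If $x\in C$ and $h(x)<-2\kappa$, there are $J\ge1$ and a neighborhood $V$ of $x$ such that $\la c-a,Sa\ra\le\max_{j\le J}g_{j}(c)+\|c\|+2\kappa$, for all $a\in V\cap C$, $c\in C$.
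\end{lemma}

\begin{proof}
For $a\in C$ put $y_{0}:=h(a)$ and $y_{j}:=g_{j}(a)$, $j\ge1$. Given $\lambda\in\mathbb{R}$, define recursively
\[
F_{-1}:=0,\qquad\kappa\mu_{j}:=(y_{j}-\lambda-2\kappa F_{j-1})^{+},\qquad F_{j}:=F_{j-1}+\mu_{j}\quad(j\ge0).
\]
With $s_{j}:=F_{j-1}+F_{j}$ we have
\begin{equation}
y_{j}-\kappa s_{j}\le\lambda,\quad\text{with equality if }\mu_{j}>0.\label{comp}
\end{equation}
Hence
\begin{equation}
0<\kappa(F_{j}-F_{i})\le y_{j}-y_{i},\quad\text{whenever }i<j,\ \mu_{j}>0.\label{tail}
\end{equation}
Since $y_{j}\to0$, the $F_{j}$ converge uniformly in $\lambda$. Their limit is continuous in $\lambda$, vanishes for large $\lambda$, and tends to $+\infty$ as $\lambda\to-\infty$. Choose $\lambda$ so that $\sum_{j}\mu_{j}=1$, choose $h'(a)\in\partial h(a)$, and set
\[
Sa:=\mu_{0}h'(a)+\sum_{j\ge1}\mu_{j}g_{j}.
\]

Let bars denote the data of a second point $\bar{a}$, and put $d_{j}:=F_{j}-\bar{F}_{j}$. By (\ref{comp}), $\sum_{j}(\mu_{j}-\bar{\mu}_{j})(y_{j}-\kappa s_{j})\ge0$, and likewise with the two points exchanged. Together with the subgradient inequality for $h$, this gives
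\begin{align*}
\la a-\bar{a},Sa-S\bar{a}\ra & \ge\sum_{j\ge0}(\mu_{j}-\bar{\mu}_{j})(y_{j}-\bar{y}_{j})\\
 & \ge\kappa\sum_{j\ge0}(\mu_{j}-\bar{\mu}_{j})(s_{j}-\bar{s}_{j})=\kappa\sum_{j\ge0}(d_{j}^{2}-d_{j-1}^{2})=0.
\end{align*}
So $S$ is monotone.

Under the assumption of (i), relation (\ref{tail}) with $i=0$ forces $\mu_{0}=1$. Letting $j\to\infty$ in (\ref{comp}) gives $\lambda\ge-2\kappa$. Hence $y_{j}\ge-2\kappa$ whenever $\mu_{j}>0$, which proves (ii). In (iii), the same fact shows that $\mu_{0}=0$ for $a$ near $x$. By (\ref{tail}),
\[
\kappa(1-F_{J})\le2\sup_{j\ge J}|g_{j}(x)|+2G\|a-x\|.
\]
So $1-F_{J}\le1/(2G)$ for a large $J$ and all $a$ near $x$. Then $\sum_{j\ge1}\mu_{j}g_{j}(c)\le\max_{j\le J}g_{j}(c)+\|c\|$, and (iii) follows.
\end{proof}

For a closed convex set $C\ni0$ consider the condition
\begin{description}
\item[(N)] For all $\eta,R>0$ there are $r>0$ and a bounded sequence $(g_{j})\subset X^{*}$ such that

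(N1) $g_{j}(x)\to0$ and $\sup_{j}g_{j}(x)\le\eta(1+\|x\|)$, for every $x\in C$;

(N2) for every $J$ some $c\in C\cap rB_{X}$ has $\max_{j\le J}g_{j}(c)\le-Rr$.
\end{description}
By scaling $c$, the number $r$ may be taken as small as we please.

\begin{proposition}\label{counter}
If $C$ satisfies \emph{(N)}, there is $T\in\mathcal{M}(X)\setminus\mathscr{M}(X)$ with $D(T)=C$ that satisfies \emph{(C)} and \emph{(D)}.
\end{proposition}

\begin{proof}
Condition (N) is unchanged if the norm is multiplied by a constant. So we may fix $v\in C$ and $v^{*}\in X^{*}$ with $\|v\|=\|v^{*}\|=\la v,v^{*}\ra=1$. Put $L_{k}:=2^{-k}/100$ and $r_{0}:=1$. For $k=1,2,\dots$ apply (N) with
\[
\eta_{k}:=L_{k}r_{k-1},\qquad R_{k}:=2k+2\sum_{1\le i<k}G_{i}
\]
to get $r_{k}\le r_{k-1}/2$ and $(g_{j}^{k})_{j}$, and put $G_{k}:=\max\{L_{k},\sup_{j}\|g_{j}^{k}\|\}$. Once all $r_{k}$ are chosen, let $S_{k}$ be given by Lemma \ref{block} for $(g_{j}^{k})_{j}$ and
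\[
h_{k}(x):=L_{k}\max\{\tfrac{1}{4}r_{k+1}-\la x,v^{*}\ra,\ \|x\|-2r_{k}\},\qquad\kappa_{k}:=\tfrac{1}{10}L_{k}r_{k+1}.
\]
By Lemma \ref{block} (i), $\|S_{k}0\|\le L_{k}$ for all $k$, and for each $x\in C\setminus\{0\}$, $\|S_{k}x\|\le L_{k}$ for all large $k$. Thus $\sum_{k}S_{k}$ converges at every point of $C$. By Lemma \ref{block} (ii),
\begin{equation}
\la c-a,S_{k}a\ra\le L_{k}(\|c-a\|+3r_{k-1}),\quad\forall a\in C,\ c\in C\cap B_{X}.\label{small}
\end{equation}

Let $\psi:=\max\{\frac{1}{2}\|\cdot\|,v^{*}\}$ and let $M$ be a $C$-maximal extension of $T_{0}:=\partial\psi+\sum_{k}S_{k}$. Then $D(M)=C$. For $(x,x^{*})\in M$, $c\in C$, $a_{\lambda}:=x+\lambda(c-x)$, and $a_{\lambda}^{*}\in T_{0}a_{\lambda}$, monotonicity gives
\begin{equation}
\la c-x,x^{*}\ra\le\liminf_{\lambda\downarrow0}\la c-a_{\lambda},a_{\lambda}^{*}\ra.\label{test}
\end{equation}
We use this for $0<\|x\|\le r_{4}$, in two cases.

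Assume first that $\la x,v^{*}\ra\ge\frac{1}{2}\|x\|$, and let $r_{k+1}\le\|x\|\le r_{k}$. Then $h_{k}(x)<-2\kappa_{k}$. Take $J$ from Lemma \ref{block} (iii) and then $c\in C\cap r_{k}B_{X}$ from (N2), so that $\|c-x\|\le2r_{k}$. In (\ref{test}), the term $S_{k}$ contributes at most $-R_{k}r_{k}+r_{k}+2\kappa_{k}$. The terms $\partial\psi$ and $S_{i}$, $i<k$, contribute at most $2r_{k}(1+\sum_{i<k}G_{i})$. By (\ref{small}), the terms $S_{i}$, $i>k$, contribute at most $r_{k}/20$. Hence $\la c-x,x^{*}\ra\le-(2k-4)r_{k}$, and
\begin{equation}
\|x^{*}\|\ge k-2.\label{blow}
\end{equation}

Assume next that $\la x,v^{*}\ra<\frac{1}{2}\|x\|$. Then $\partial\psi\subset\frac{1}{2}B_{X^{*}}$ near $x$. From (\ref{small}) and (\ref{test}), with $c=v$, we obtain
\begin{equation}
\la v-x,x^{*}\ra\le\tfrac{17}{16}\big(\tfrac{1}{2}+\tfrac{1}{100}\big)+\tfrac{3}{100}<\tfrac{3}{4}.\label{low}
\end{equation}

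Define
\[
T:=M\setminus\{(0,x^{*})\mid\la v,x^{*}\ra>\tfrac{3}{4}\}.
\]
The vector $u^{*}:=\sum_{k}S_{k}0$ has norm at most $1/100$. Hence $u^{*}\in T0$ and $v^{*}+u^{*}\in M0\setminus T0$. So $D(T)=C$ and $T$ is not maximal. The values of $T$ are convex, and (C) holds because $v\in C$.

Since $M$ is demiclosed, it remains to consider a bounded net $(x_{i},x_{i}^{*})\in T$ converging to $(0,x^{*})$. By (\ref{blow}), eventually each $x_{i}$ is $0$ or falls under the second case. Then $\la v-x_{i},x_{i}^{*}\ra\le\frac{3}{4}$, by the definition of $T$ or by (\ref{low}). Thus $\la v,x^{*}\ra\le\frac{3}{4}$ and $x^{*}\in T0$.
\end{proof}

\begin{remark}\rm
The positive cones of $c_{0}$, $\ell^{1}$, and $L^{1}(0,1)$ satisfy (N), with $r=1$ and $g_{j}$ equal to $-R$ times the characteristic function of $\{j\}$, $[j,\infty)$, and $(0,1/j)$, respectively. So the characterization fails on these cones, although $C-C=X$. It holds on the positive cone of $L^{p}(0,1)$, $1<p\le\infty$, by Theorem \ref{main}.
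\end{remark}

\begin{theorem}\label{refl}
Let $X$ be a Banach space and let $Q\subset X$ be non-empty closed convex. The following are equivalent:

\emph{(i)} $Q$ is boundedly weakly compact;

\emph{(ii)} every $T\in\mathcal{M}(X)$ that satisfies \emph{(C)}, \emph{(D)} and has an essentially closed domain contained in $Q$ is maximal monotone;

\emph{(iii)} every $T\in\mathcal{M}(X)$ that satisfies \emph{(C)}, \emph{(D)} and has a separable bounded closed convex domain contained in $Q$ is maximal monotone.

\noindent In particular, for $Q=X$, each of \emph{(ii)} and \emph{(iii)} holds iff $X$ is reflexive.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from Theorem \ref{main} (b), and (ii) $\Rightarrow$ (iii) is trivial.

Assume that (i) fails and, after a translation, that $0\in Q$. For some $r>0$ the $w^{*}$-closure of $Q\cap rB_{X}$ contains a point $\xi\notin X$. Take $\phi\in X^{***}$ with $\phi|_{X}=0$ and $\phi(\xi)=-2$. Put $c_{0}:=0$. Using Goldstine's theorem, choose alternately $f_{j}\in\|\phi\|B_{X^{*}}$ and $c_{j}\in Q\cap rB_{X}$, $j\ge1$, with
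\[
\xi(f_{j})<-1,\qquad|f_{j}(c_{n})|<1/j\ \ (n<j),\qquad f_{i}(c_{j})<-1\ \ (i\le j).
\]
On $C:=\cl\conv\{c_{n}\mid n\ge0\}$ we have $f_{j}\le1/j$ and $f_{j}\to0$ pointwise. Hence $C$ satisfies (N), with $g_{j}:=Rrf_{j+m}$ and $m\ge Rr/\eta$. By Proposition \ref{counter}, (iii) fails.
\end{proof}

The last result shows that, on a fixed separable domain, the characterization requires a relative interior point modulo $X$. Let $\pi:X^{**}\to X^{**}/X$ be the quotient map.

\begin{theorem}\label{nec}
Let $C\ni0$ be a separable closed convex subset of a Banach space $X$, let $A:=C\cap B_{X}$, and let $K:=\cl\pi(\widehat{A})$. If every $T\in\mathcal{M}(X)$ with $D(T)=C$ that satisfies \emph{(C)} and \emph{(D)} is maximal monotone, then $0\in\ri K$.
\end{theorem}

\begin{proof}
Assume that $0\notin\ri K$. We show that a translate of $C$ satisfies (N). We use twice the following consequence of the separation theorem: if $P\subset X$ is convex, $\xi\in\widehat{P}$, $x\in X$, and $\|\xi-x\|<r$, then $P$ meets $x+rB_{X}$.

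For each $k\ge1$ there is $\xi_{k}\in\widehat{A}$ with $\|\pi\xi_{k}\|<1/k$ and $-2\pi\xi_{k}\notin K$. Otherwise $-2u\in K$ for all $u\in K$ with $\|u\|<1/k$. Iterating, $K$ would contain $\pm u/(2k\|u\|)$ for every $u\in K\setminus\{0\}$. Then $\mathbb{R}_{+}K$ would be a linear subspace with a ball centered at $0$ inside the closed set $K$, and so $0\in\ri K$.

Choose $c_{k}\in A$ with $\|\xi_{k}-c_{k}\|<2/k$. By separation, choose $\phi_{k}\in X^{***}$ with $\phi_{k}|_{X}=0$, $\phi_{k}(\xi_{k})=-1$, and $\phi_{k}\le2$ on $\widehat{A}$. The polar in $X^{**}$ of
\[
\Omega_{k}:=\{f\in\|\phi_{k}\|B_{X^{*}}\mid\sigma_{A}(f)\le2\}
\]
is $\conv(\|\phi_{k}\|^{-1}B_{X^{**}}\cup\frac{1}{2}\widehat{A})$, on which $\phi_{k}\le1$. By the bipolar theorem, $\phi_{k}$ lies in the $w^{*}$-closure of $\Omega_{k}$ in $X^{***}$. Since $C$ is separable, there are $f_{j}^{k}\in\Omega_{k}$ with $\xi_{k}(f_{j}^{k})\to-1$ and $f_{j}^{k}\to0$ pointwise on $C$, as $j\to\infty$.

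Put $p:=\sum_{k}2^{-k-1}c_{k}\in C\cap\frac{1}{2}B_{X}$. Given $\eta,R>0$, fix $k\ge18R/\eta$ and $r:=2^{-k}/k$. The point $\zeta:=2^{-k-1}(\xi_{k}-c_{k})$ lies in the $w^{*}$-closure of $C-p$, and $\|\zeta\|<r$. After discarding finitely many $j$, we have $|f_{j}^{k}(p)|\le1$ and $\zeta(f_{j}^{k})<-kr/3$. Then $f_{j}^{k}\le3$ on $(C-p)\cap\frac{1}{2}B_{X}$, and hence $f_{j}^{k}\le6(1+\|\cdot\|)$ on $C-p$.

Thus $g_{j}:=\eta f_{j}^{k}/6$ satisfies (N1) on $C-p$, and $\zeta(g_{j})<-Rr$. Condition (N2) follows from the separation fact above, applied to $\zeta$ and $P:=\{c\in C-p\mid\max_{j\le J}g_{j}(c)<-Rr\}$. Proposition \ref{counter} completes the proof.
\end{proof}

\begin{remark}\rm
For separable $C\ni0$, each of the conditions (a) and (b) in Theorem \ref{main} is sufficient for the characterization to hold on $C$, and $0\in\ri K$ is necessary. We do not know whether $0\in\ri K$ is also sufficient.
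\end{remark}

\end{document}
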